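\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=20truemm,right=20truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\loc}{loc}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\St}{{\bf SS}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
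\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Tb}{\overline{T}}

\title{Stark Systems and Lifting of Selmer Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sakamoto's theorem that, over a complete Gorenstein local ring,
the Stark systems of a cartesian Selmer structure form a free module of rank one,
any basis of which computes every Fitting ideal of the Pontryagin dual of the dual Selmer group.
The proof rests on one observation: when the dual Selmer group vanishes,
Selmer classes lift along every quotient of the coefficient ring.
This replaces the transverse local conditions and both Chebotarev arguments of the original proof,
and it requires fewer hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Kolyvagin's method bounds a Selmer group by changing local conditions at auxiliary primes.
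B. Mazur and K. Rubin axiomatized it in \cite{MR1}.
Stark systems, which are suited to arbitrary core rank, were later introduced
by T. Sano \cite{San} and by Mazur and Rubin \cite{MR2}.
R. Sakamoto \cite{Sak} extended their theory from principal ideal rings to complete Gorenstein local rings.
D. Burns and Sano \cite{BS} independently obtained similar results in dimension zero.

To describe the difficulty in this extension, let $K$ be a number field,
$R$ a finite Gorenstein local ring, $T$ a Galois representation of $K$ over $R$,
and $\cF$ a cartesian Selmer structure on $T$ of core rank $r\geq 0$.
Let $\fn$ be a core vertex, that is, a product of auxiliary primes such that the relaxed structure
$\cF^\fn$ has trivial dual Selmer group. Two facts are needed:
\begin{itemize}
\item[(A)] $H^1_{\cF^\fn}(K,T)$ is a free $R$-module;
\item[(B)] its formation commutes with passage to Gorenstein quotients of $R$.
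\end{itemize}
In \cite[Lemma 4.6]{Sak}, (A) is proved by imposing strict and transverse conditions at further primes
until both the Selmer group and the dual Selmer group vanish.
These primes come from a theorem of \cite{MR2}, which depends on the Chebotarev density theorem.
Then (B) is proved by a second Chebotarev argument \cite[Lemmas 3.24 and 3.25]{Sak}.

We obtain (A) and (B) together, without choosing any further prime.
Poitou--Tate duality shows that the map
\[
H^1_{\cF^\fn}(K,T)\to H^1_{\cF^\fn}(K,T/IT)
\]
is onto for every ideal $I$ (Proposition \ref{lift}).
For the maximal ideal, the cartesian condition identifies the target with the socle of the source.
This forces (A), and (B) follows by comparing ranks. We deduce the following results.

\subsection*{The module of Stark systems}
Over any complete Gorenstein local ring with finite residue field of odd characteristic,
the module of Stark systems is free of rank one
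and commutes with Gorenstein quotients (Theorem \ref{main1}). This is \cite[Theorem 5.4]{Sak}.

\subsection*{Fitting ideals of dual Selmer groups}
For a basis $\epsilon$ of this module and every $i\geq0$, we have
\[
I_i(\epsilon)=\Fitt_{i,R}\left(H^1_{\cF^*}(K,T^*(1))^\vee\right).
\]
Moreover, the ideals $I_i$ of an arbitrary Stark system commute with Gorenstein quotients (Theorem \ref{main2}).
This is the main result \cite[Theorem 5.6]{Sak}.
As there, the set of auxiliary primes is assumed to provide a core vertex.
Of the hypotheses on the image of Galois, however, we keep only the vanishing of residual invariants
(see Remark \ref{compare}).

\begin{remark}
In \cite{BS} and \cite[Hypothesis 4.2]{BSS}, freeness at a core vertex is a hypothesis.
The works \cite{Ka,KS,BB,MS} treat Stark systems by means of perfect Galois cohomology or Selmer complexes,
which are not part of the data of a cartesian Selmer structure.
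A. Angurel \cite{An} proves analogues over $\bZ_p[[X]]$ using patched cohomology.
Our proof uses only the cohomology groups of finite modules.
\end{remark}

\begin{remark}
Lifting by the vanishing of a dual Selmer group is a known technique in deformation theory \cite{Ra,Ta}.
The second half of the proof of Proposition \ref{lift} follows that pattern.
It is also a special case of the description of liftable Selmer classes by A. Morgan and A. Smith \cite{MoS}.
Over principal rings, the analogue of (A) is obtained by counting lengths in \cite[Theorem 4.1.5]{MR1}.
Lemma \ref{torsion}, Corollary \ref{control} and Lemma \ref{local} are standard (see \cite{MR1,Sak}),
and the computation with minors is that of \cite{Sak,BS}. We include their proofs.
Our contribution is the deduction of (A) and (B) from the lifting property,
which we have not found in the literature.
\end{remark}

\subsection*{Notation}
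We fix an odd prime $p$ and a number field $K$ with absolute Galois group $G_K$.
The ring $(R,\fm)$ is complete, local and Gorenstein, with finite residue field $\Bbbk$ of characteristic $p$.
The $R$-module $T$ is free of finite rank, and $G_K$ acts on it continuously and $R$-linearly,
with finitely many ramified primes.
We put $\Tb=T/\fm T$, and $T_S=T\otimes_RS$ for a quotient ring $S$.

For an $R$-module $M$, we put $M^*=\Hom_R(M,R)$ and $M^\vee=\Hom(M,\bQ_p/\bZ_p)$,
and $M[I]$ is the submodule killed by an ideal $I$.
The Cartier dual of a finite Galois module $M$ is $M^*(1)=\Hom(M,\mu_{p^\infty})$.
We assume throughout that
\begin{equation}\label{H}
H^0(K,\Tb)=H^0(K,\Tb^*(1))=0. \tag{H}
\end{equation}

If $M$ is the cokernel of a matrix $R^t\to R^\nu$, then $\Fitt_{i,R}(M)$ is generated by its minors of size $\nu-i$
(and is $R$ if $i\geq\nu$). This ideal depends only on $M$ and commutes with base change.

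In Sections 2, 3 and 4, the ring $R$ has dimension zero.

\section{Preliminaries}

Since $R$ is Gorenstein of dimension zero, it is self-injective, $R^\vee\simeq R$,
and the socle $R[\fm]$ is one-dimensional. We fix a generator $s$ of the socle.
For a free module $V$, multiplication by $s$ gives an isomorphism $V/\fm V\simeq V[\fm]$.

\begin{lemma}\label{socle}
A finite $R$-module $M$ with $sM=M[\fm]$ is free of rank $\dim_\Bbbk M[\fm]$.
\end{lemma}
\begin{proof}
Choose $c_1,\dots,c_t\in M$ such that the $sc_j$ form a basis of $M[\fm]$.
The resulting map $R^t\to M$ is bijective on socles.
Its kernel has zero socle and is therefore zero.
As $R^t$ is injective, $M=R^t\oplus C$ for some $C$. Then $C$ has zero socle, so $C=0$.
\end{proof}

The exterior bidual $\bigcap^tM=(\bigwedge^tM^*)^*$ is the module of alternating $t$-linear forms on $M^*$.
For such a form $x$, let $\im(x)$ be the ideal generated by its values.
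For $c_1,\dots,c_t\in M$, let $[c_1,\dots,c_t]$ be the form $(f_1,\dots,f_t)\mapsto\det(f_j(c_k))$.
If $M$ is free of rank $t$, this construction identifies $\det(M)$ with $\bigcap^tM$.

Let $v=(v_1,\dots,v_e)\colon M\to R^e$ be a linear map with kernel $N$, where $e\leq t$.
For $x\in\bigcap^tM$, define $x|v\in\bigcap^{t-e}N$ by
\[
(x|v)(f_1|_N,\dots,f_{t-e}|_N)=x(f_1,\dots,f_{t-e},v_1,\dots,v_e)\qquad(f_j\in M^*).
\]
This is well defined: by self-injectivity, $M^*\to N^*$ is onto, with kernel generated by the $v_j$.

\begin{lemma}\label{minors}
Suppose that $c_1,\dots,c_t$ is a basis of $M$, and let $x=[c_1,\dots,c_t]$.
\begin{itemize}
\item[(1)] The ideal $\im(x|v)$ is generated by the minors of size $e$ of the matrix $(v_j(c_k))$.
\item[(2)] If $c_1,\dots,c_{t-e}\in N$ and $v_j(c_{t-e+k})=\delta_{jk}$, then $x|v=[c_1,\dots,c_{t-e}]$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), it suffices to let the $f_j$ be distinct members of the dual basis.
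The values obtained are exactly these minors, up to sign.
In (2), the matrix defining $x|v$ is block triangular, and its last diagonal block is the identity.
\end{proof}

\section{Selmer Structures}

\begin{definition}
A Selmer structure $\cF$ on a finite $R[G_K]$-module $M$ consists of a finite set $\Sigma=\Sigma(\cF)$ of places,
containing those above $p\infty$ and those where $M$ ramifies,
and of $R$-submodules $H^1_\cF(K_\fq,M)\subseteq H^1(K_\fq,M)$ for $\fq\in\Sigma$.
We denote the quotients by $H^1_{/\cF}(K_\fq,M)$.
With $G_\Sigma$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$, the Selmer group is
\[
H^1_\cF(K,M)=\ker\Big(H^1(G_\Sigma,M)\to\bigoplus_{\fq\in\Sigma}H^1_{/\cF}(K_\fq,M)\Big)\subseteq H^1(K,M).
\]
Thus the local condition at $\fq\notin\Sigma$ is the unramified subgroup $H^1_f(K_\fq,M)$,
with quotient $H^1_{/f}(K_\fq,M)$. The infinite places play no role because $p$ is odd.
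\end{definition}

We use three operations on Selmer structures.
The dual structure $\cF^*$ on $M^*(1)$ is given by orthogonal complements under the local Tate pairings.
For a square-free ideal $\fn$ prime to $\Sigma$, the structure $\cF^\fn$ is obtained by adding the primes
$\fq\mid\fn$ to $\Sigma$, with local condition all of $H^1(K_\fq,M)$.
For $M=T$ and a quotient ring $S$, the images of the local conditions define a structure $\cF_S$ on $T_S$,
which we also denote by $\cF$. We abbreviate
\[
Y(\cF)=H^1_{\cF^*}(K,M^*(1))^\vee.
\]
The following is the only global theorem used in the proof of our main results.

\begin{theorem}[Poitou--Tate duality]\label{pt}
For $M$, $\cF$ and $\fn$ as above, there are exact sequences of finite $R$-modules
\begin{gather}
H^1(G_\Sigma,M)\to\bigoplus_{\fq\in\Sigma}H^1_{/\cF}(K_\fq,M)\to Y(\cF)\to H^2(G_\Sigma,M)
\to\bigoplus_{\fq\in\Sigma}H^2(K_\fq,M),\label{pt1}\\
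0\to H^1_\cF(K,M)\to H^1_{\cF^\fn}(K,M)\to\bigoplus_{\fq\mid\fn}H^1_{/f}(K_\fq,M)
\to Y(\cF)\to Y(\cF^\fn)\to0.\label{pt2}
\end{gather}
\end{theorem}
\begin{proof}
For \eqref{pt1}, take the nine-term sequence \cite[Theorem I.4.10]{Mi}, and divide the terms
$\bigoplus H^1(K_\fq,M)$ and $H^1(G_\Sigma,M^*(1))^\vee$ by $\bigoplus H^1_\cF(K_\fq,M)$ and its image, respectively.
For \eqref{pt2}, see \cite[Theorem 2.3.4]{MR1}.
\end{proof}

From now on, $\cF$ is a Selmer structure on $T$.

\begin{definition}
We call $\cF$ cartesian if $s\colon\Tb\to T$ induces an injection
$H^1_{/\cF}(K_\fq,\Tb)\to H^1_{/\cF}(K_\fq,T)$ for each $\fq\in\Sigma$.
The core rank of $\cF$ is $\chi(\cF)=\dim_\Bbbk H^1_\cF(K,\Tb)-\dim_\Bbbk Y(\cF_\Bbbk)$.
\end{definition}

\begin{remark}\label{quotient}
Let $S$ be a Gorenstein quotient of $R$. Clearly $\chi(\cF_S)=\chi(\cF)$.
If $\cF$ is cartesian, so is $\cF_S$.
Indeed, by self-injectivity, $s\colon\Bbbk\to R$ factors as $\Bbbk\simeq S[\fm]\subseteq S\to R$.
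The induced map $T_S\to T$ respects the local conditions, since $T\to T_S\to T$ is multiplication by a scalar.
So the injection in the definition factors through $H^1_{/\cF}(K_\fq,T_S)$.
\end{remark}

\begin{lemma}\label{torsion}
Let $V$ be $T$ or $T^*(1)$, and let $I=(x_1,\dots,x_d)$ be an ideal of $R$.
\begin{itemize}
\item[(1)] The map $(x_1,\dots,x_d)\colon V/V[I]\to V^d$ induces an injection on $H^1(G_\Sigma,-)$.
\item[(2)] The natural map $H^1(G_\Sigma,V[I])\to H^1(G_\Sigma,V)[I]$ is bijective.
\end{itemize}
\end{lemma}
\begin{proof}
The module $V$ is free, and $V/\fm V\simeq V[\fm]$ has no nonzero invariants by \eqref{H}.
By induction on length, neither has $V\otimes_RN$ for any finite $R$-module $N$.
The map in (1) is injective and its cokernel has this form, which proves (1).
The module $V/V[I]=V\otimes_R(R/R[I])$ also has this form.
Hence $H^1(G_\Sigma,V[I])$ is the kernel of $H^1(G_\Sigma,V)\to H^1(G_\Sigma,V/V[I])$.
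By (1), this is the common kernel of the $x_j$.
\end{proof}

\begin{corollary}\label{control}
\begin{itemize}
\item[(1)] For $S=R/I$, we have $H^1_{\cF_S^*}(K,T_S^*(1))\simeq H^1_{\cF^*}(K,T^*(1))[I]$.
Equivalently, $Y(\cF_S)\simeq Y(\cF)\otimes_RS$.
\item[(2)] If $\cF$ is cartesian, then $s$ induces an isomorphism $H^1_\cF(K,\Tb)\simeq H^1_\cF(K,T)[\fm]$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Lemma \ref{torsion} (2) to $T_S^*(1)=T^*(1)[I]$ and to $\Tb\simeq T[\fm]$.
In both cases the local conditions on the submodule are the inverse images of those on the whole module.
In (1) this is the functoriality of the local pairing, and in (2) it is the cartesian condition.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{lift}
If $Y(\cF)=0$, then $H^1_\cF(K,T)\to H^1_\cF(K,T/IT)$ is surjective for every ideal $I$.
\end{proposition}
\begin{proof}
Let $\cF'$ be the structure on $IT$ whose local conditions at $\Sigma$ are the inverse images of those of $\cF$.
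Write $I=(x_1,\dots,x_d)$ and $V=T^*(1)$.
Each map $x_j\colon T\to IT$ respects the local conditions, because these are $R$-submodules.
Its Cartier dual $x_j\colon(IT)^*(1)=V/V[I]\to V$ therefore respects the dual conditions.
By Lemma \ref{torsion} (1), we obtain an injection
\[
H^1_{(\cF')^*}(K,(IT)^*(1))\hookrightarrow H^1_{\cF^*}(K,V)^d=0.
\]
By \eqref{pt1}, it follows that
\[
H^1(G_\Sigma,IT)\twoheadrightarrow\bigoplus_{\fq\in\Sigma}H^1_{/\cF'}(K_\fq,IT)
\quad\text{and}\quad
H^2(G_\Sigma,IT)\hookrightarrow\bigoplus_{\fq\in\Sigma}H^2(K_\fq,IT).
\]

Now let $c\in H^1_\cF(K,T/IT)$.
For each $\fq\in\Sigma$, the localization $\loc_\fq(c)$ has by definition a lift $a_\fq\in H^1_\cF(K_\fq,T)$.
The coboundary of $c$ in $H^2(G_\Sigma,IT)$ is thus locally trivial, hence zero.
So $c$ has a lift $\tilde c\in H^1(G_\Sigma,T)$.
Each difference $\loc_\fq(\tilde c)-a_\fq$ is the image of some $b_\fq\in H^1(K_\fq,IT)$.
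Choose $b\in H^1(G_\Sigma,IT)$ with $\loc_\fq(b)-b_\fq\in H^1_{\cF'}(K_\fq,IT)$ for all $\fq\in\Sigma$.
Subtracting the image of $b$ from $\tilde c$ gives a lift of $c$ in $H^1_\cF(K,T)$.
\end{proof}

\begin{corollary}\label{free}
Suppose that $\cF$ is cartesian and $Y(\cF)=0$.
Then $H^1_\cF(K,T)$ is free of rank $\dim_\Bbbk H^1_\cF(K,\Tb)$, and
$H^1_\cF(K,T)\otimes_RS\simeq H^1_\cF(K,T_S)$ for every Gorenstein quotient $S$.
\end{corollary}
\begin{proof}
By Proposition \ref{lift} and Corollary \ref{control} (2), multiplication by $s$ factors as
\[
H^1_\cF(K,T)\twoheadrightarrow H^1_\cF(K,\Tb)\xrightarrow{\sim}H^1_\cF(K,T)[\fm].
\]
Lemma \ref{socle} gives the first assertion.
That assertion applies to $\cF_S$ too, by Remark \ref{quotient} and Corollary \ref{control} (1).
So the map in the second assertion is a map of free $S$-modules of the same rank.
It is surjective by Proposition \ref{lift}, hence bijective.
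\end{proof}

\section{Stark Systems in Dimension Zero}

In this section, $\cF$ is cartesian and $r=\chi(\cF)\geq0$.

\begin{definition}
A prime $\fq\notin\Sigma(\cF)$, with norm $N\fq$ and Frobenius element $\Fr_\fq$, is admissible for $\cF$ if
$N\fq=1$ in $R$ and $T/(\Fr_\fq-1)T\simeq R$.
Such a prime is also admissible for every $\cF_S$.
\end{definition}

\begin{lemma}\label{local}
Let $\fq$ be admissible and $S$ a quotient of $R$. Then $H^1_{/f}(K_\fq,T)$ is free of rank one,
$H^1_{/f}(K_\fq,T)\otimes_RS\simeq H^1_{/f}(K_\fq,T_S)$, and $H^1(K_\fq,T)\to H^1(K_\fq,T_S)$ is surjective.
\end{lemma}
\begin{proof}
Since $N\fq=1$ in $R$, evaluation at $\Fr_\fq$ and at a fixed generator of tame inertia gives
\[
H^1_f(K_\fq,T_S)\simeq T_S/(\Fr_\fq-1)T_S,\qquad H^1_{/f}(K_\fq,T_S)\simeq T_S^{\Fr_\fq=1},
\]
functorially in $S$ (cf.\ \cite[Lemma 1.2.1]{MR1}).
The exact sequence $0\to T^{\Fr_\fq=1}\to T\xrightarrow{\Fr_\fq-1}T\to R\to0$ splits.
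Thus its first term is free of rank one, and it stays exact after tensoring with $S$.
Hence both $H^1_f$ and $H^1_{/f}$ commute with $\otimes_RS$, which also gives the surjectivity.
\end{proof}

Let $\cQ$ be a set of admissible primes and $\cN(\cQ)$ the set of their square-free products, including $1$.
Let $\nu(\fn)$ be the number of primes dividing $\fn\in\cN(\cQ)$, and put
\[
H_\fn=H^1_{\cF^\fn}(K,T),\qquad W_\fn=\bigoplus_{\fq\mid\fn}H^1_{/f}(K_\fq,T)^*,\qquad
X_\fn(T)=\Big(\bigcap\nolimits^{r+\nu(\fn)}H_\fn\Big)\otimes_R\det(W_\fn).
\]
Choose a basis $w_\fq$ of each $H^1_{/f}(K_\fq,T)^*$, and let $v_\fq\colon H^1(K,T)\to R$ be its composite with localization.
If $\fn=\fd\fq_1\cdots\fq_e$, then $H_\fd$ is the kernel of $v=(v_{\fq_1},\dots,v_{\fq_e})\colon H_\fn\to R^e$.
Define
\[
\Phi_{\fn,\fd}\colon X_\fn(T)\to X_\fd(T),\qquad
x\otimes(w_{\fq_e}\wedge\dots\wedge w_{\fq_1}\wedge w)\mapsto(x|v)\otimes w\qquad(w\in\det(W_\fd)).
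\]
Permuting the $\fq_j$ or rescaling the $w_{\fq_j}$ multiplies both sides by the same unit, so this map is canonical.
The formula shows that $\Phi_{\fn,\fd}$ is the composite of the maps which remove $\fq_e,\dots,\fq_1$ in turn.
Hence these maps are transitive, and they are the transition maps of \cite{Sak}.

\begin{definition}
The module of Stark systems is $\St_r(T,\cF,\cQ)=\varprojlim_{\fn\in\cN(\cQ)}X_\fn(T)$.
For an element $\epsilon=(\epsilon_\fn)$ and $i\geq0$, put
\[
I_i(\epsilon)=\sum_{\nu(\fn)=i}\im(\epsilon_\fn),
\]
where $\epsilon_\fn$ is regarded as a form by means of any basis of $\det(W_\fn)$.
We call $\fn\in\cN(\cQ)$ a core vertex for $\cF$ if $Y(\cF^\fn)=0$.
\end{definition}

Assume that $\cN(\cQ)$ contains a core vertex.
Multiples of core vertices are core vertices, so the core vertices are cofinal in $\cN(\cQ)$.

Let $\fn$ be a core vertex and $\pi\colon R\to S$ a surjection onto a Gorenstein local ring.
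Lemma \ref{local} gives $(\cF^\fn)_S=(\cF_S)^\fn$, so $\fn$ is a core vertex for $\cF_S$ by Corollary \ref{control} (1).
For $S=\Bbbk$, the sequence \eqref{pt2} then gives $\dim_\Bbbk H^1_{\cF^\fn}(K,\Tb)=r+\nu(\fn)$.
Moreover $\cF^\fn$ is cartesian, because $H^1_{/\cF^\fn}(K_\fq,\Tb)=0$ for $\fq\mid\fn$.
By Corollary \ref{free}, the module $H_\fn$ is free of rank $r+\nu(\fn)$ and commutes with $\otimes_RS$.
The module $W_\fn$ commutes with $\otimes_RS$ by Lemma \ref{local}. Therefore
\begin{equation}\label{bc}
X_\fn(T)=\det(H_\fn)\otimes_R\det(W_\fn)\ \text{ is free of rank one, and }\ X_\fn(T)\otimes_RS\simeq X_\fn(T_S).
\end{equation}

\begin{theorem}\label{core}
\begin{itemize}
\item[(1)] For every core vertex $\fn$, the projection $\St_r(T,\cF,\cQ)\to X_\fn(T)$ is bijective.
\item[(2)] There is a unique map $\phi_\pi\colon\St_r(T,\cF,\cQ)\to\St_r(T_S,\cF_S,\cQ)$
given by \eqref{bc} at every core vertex for $\cF$. It is $R$-linear and sends bases to bases.
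\end{itemize}
\end{theorem}
\begin{proof}
Let $\fd$ and $\fn=\fd\fq_1\cdots\fq_e$ be core vertices, and put $t=r+\nu(\fn)$.
By \eqref{pt2} for $\cF^\fd$, the sequence $0\to H_\fd\to H_\fn\xrightarrow{v}R^e\to0$ is exact.
Extend a basis $c_1,\dots,c_{t-e}$ of $H_\fd$ to a basis $c_1,\dots,c_t$ of $H_\fn$ by lifting the standard basis of $R^e$.
Lemma \ref{minors} (2) gives
\[
\Phi_{\fn,\fd}\big([c_1,\dots,c_t]\otimes(w_{\fq_e}\wedge\dots\wedge w_{\fq_1}\wedge w)\big)=[c_1,\dots,c_{t-e}]\otimes w.
\]
Thus $\Phi_{\fn,\fd}$ is bijective.
The same formula holds over $S$ for the images of the $c_j$ and the $w_\fq$,
so $\Phi_{\fn,\fd}$ is compatible with \eqref{bc}.
Both assertions follow by cofinality.
\end{proof}

Evaluation at a core vertex shows that $\phi_{\pi'\circ\pi}=\phi_{\pi'}\circ\phi_\pi$.
It also shows that restriction to a subset of $\cQ$ which still provides a core vertex is bijective
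and commutes with $\phi_\pi$.

\begin{theorem}\label{fitt}
If $\cQ$ is infinite and $\epsilon$ is a basis of $\St_r(T,\cF,\cQ)$, then
$I_i(a\epsilon)=a\Fitt_{i,R}(Y(\cF))$ for all $a\in R$ and $i\geq0$.
\end{theorem}
\begin{proof}
We may take $a=1$. Since $\cQ$ is infinite, the core vertices $\fn$ with $\nu(\fn)\geq i$ are cofinal.
Take one, and let $c_1,\dots,c_t$ be a basis of $H_\fn$.
By \eqref{pt2}, the module $Y(\cF)$ is the cokernel of the matrix $A=(v_\fq(c_k))$,
whose rows are indexed by the primes $\fq\mid\fn$.
By Theorem \ref{core} (1), the form $\epsilon_\fn$ is a unit multiple of $[c_1,\dots,c_t]$.
Let $\fd\mid\fn$ with $\nu(\fd)=i$.
By Lemma \ref{minors} (1), the ideal $\im(\epsilon_\fd)$ is generated by
the minors of $A$ of size $\nu(\fn)-i$ which omit the rows $\fq\mid\fd$. Hence
\[
\sum_{\fd\mid\fn,\ \nu(\fd)=i}\im(\epsilon_\fd)=\Fitt_{i,R}(Y(\cF)).
\]
Every $\fd\in\cN(\cQ)$ divides some such $\fn$, so the theorem follows.
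\end{proof}

\section{Stark Systems in Arbitrary Dimension}

Now let $R$ have any dimension. As in \cite[Section 5]{Sak}, we fix the following data.
\begin{itemize}
\item Ideals $J_1\supseteq J_2\supseteq\cdots$ such that each $R_n=R/J_n$ is a zero dimensional Gorenstein local ring
and $R\simeq\varprojlim R_n$. We put $T_n=T/J_nT$.
\item A family $\cF=\{\cF_n\}$ of cartesian Selmer structures on the $T_n$,
such that $\cF_{n+1}$ induces the local conditions of $\cF_n$ at all primes.
Their common core rank $r$ is assumed to be non-negative.
\item A decreasing family $\cQ=\{\cQ_n\}$, where $\cQ_n$ is an infinite set of primes admissible for $\cF_n$
and $\cN(\cQ_n)$ contains a core vertex for $\cF_n$.
\end{itemize}
Since $R$ is compact, the $J_n$ define the $\fm$-adic topology. As ideals of $R$ are closed,
\begin{equation}\label{closed}
\varprojlim_n\fa R_n=\bigcap_n(\fa+J_n)=\fa\qquad\text{for every ideal $\fa$ of $R$.}
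\end{equation}

\begin{definition}
Using the maps
$\St_r(T_{n+1},\cF_{n+1},\cQ_{n+1})\to\St_r(T_n,\cF_n,\cQ_{n+1})\xleftarrow{\sim}\St_r(T_n,\cF_n,\cQ_n)$
given by Theorem \ref{core}, and the inclusions $T_n^*(1)\subseteq T_{n+1}^*(1)$, we put
\[
\St_r(T,\cF,\cQ)=\varprojlim_n\St_r(T_n,\cF_n,\cQ_n),\qquad
H^1_{\cF^*}(K,T^*(1))=\varinjlim_nH^1_{\cF_n^*}(K,T_n^*(1)).
\]
For $\epsilon=(\epsilon^{(n)})\in\St_r(T,\cF,\cQ)$, we put $I_i(\epsilon)=\varprojlim_nI_i(\epsilon^{(n)})\subseteq R$.
That these ideals form an inverse system is shown by \eqref{level} below.
\end{definition}

Let $\pi\colon R\to S$ be a surjection onto a Gorenstein local ring,
and write $S=\varprojlim S_n$ with zero dimensional Gorenstein quotients $S_n$ as above.
Choose an increasing sequence $k(n)\geq n$ such that $\pi$ induces maps $\pi_n\colon R_{k(n)}\to S_n$.
The structures $\cF_{S,n}=(\cF_{k(n)})_{S_n}$ and the sets $\cQ_{k(n)}$ are data of the above kind for $T_S$.
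We denote them by $\cF_S$ and again by $\cQ$.
By the observations after Theorem \ref{core}, the maps $\phi_{\pi_n}$ are compatible, and so define
\[
\phi_\pi\colon\St_r(T,\cF,\cQ)\to\St_r(T_S,\cF_S,\cQ).
\]

\begin{theorem}\label{main1}
The module $\St_r(T,\cF,\cQ)$ is free of rank one over $R$.
For every $\pi$ as above, $\phi_\pi$ gives an isomorphism $\St_r(T,\cF,\cQ)\otimes_RS\simeq\St_r(T_S,\cF_S,\cQ)$.
\end{theorem}
\begin{proof}
By Theorem \ref{core}, the $n$-th term of the inverse system is free of rank one over $R_n$,
and the transition maps are surjective.
As the rings are local, any lift of a basis is a basis. So there is a compatible family of bases.
Any such family identifies the system with $(R_n)$, and is therefore a basis of the limit.
By Theorem \ref{core} (2), its image under $\phi_\pi$ is again a compatible family of bases.
\end{proof}

We can now prove the main theorem.

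\begin{theorem}\label{main2}
For every integer $i\geq0$, the following hold.
\begin{itemize}
\item[(1)] Every basis $\epsilon$ of $\St_r(T,\cF,\cQ)$ satisfies
$I_i(\epsilon)=\Fitt_{i,R}\left(H^1_{\cF^*}(K,T^*(1))^\vee\right)$.
\item[(2)] For every surjection $\pi\colon R\to S$ onto a Gorenstein local ring and every $\epsilon\in\St_r(T,\cF,\cQ)$,
we have $I_i(\phi_\pi(\epsilon))=I_i(\epsilon)S$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $D=H^1_{\cF^*}(K,T^*(1))$ and $Y=D^\vee$.
Corollary \ref{control} (1), applied to $R_m\to R_n$ for all $m\geq n$, gives $D[J_n]=H^1_{\cF_n^*}(K,T_n^*(1))$.
Thus $Y\otimes_RR_n=Y(\cF_n)$ and $Y=\varprojlim Y/J_nY$.
In particular, $Y$ is finitely generated, by the topological Nakayama lemma.

Write $\epsilon=a\epsilon_0$, where $a\in R$ and $\epsilon_0$ is a compatible family of bases,
and put $\fa=a\Fitt_{i,R}(Y)$. Theorem \ref{fitt} gives
\begin{equation}\label{level}
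I_i(\epsilon^{(n)})=a\Fitt_{i,R_n}(Y\otimes_RR_n)=\fa R_n.
\end{equation}
Hence $I_i(\epsilon)=\fa$ by \eqref{closed}. When $\epsilon$ is a basis, $a$ is a unit, and we obtain (1).

Next, $\phi_\pi(\epsilon_0)$ is a compatible family of bases, and $Y(\cF_{S,n})=Y\otimes_RS_n$ by Corollary \ref{control} (1).
So Theorem \ref{fitt} also gives $I_i(\phi_\pi(\epsilon)^{(n)})=\fa S_n$.
By \eqref{closed} for $S$, we conclude that $I_i(\phi_\pi(\epsilon))=\fa S$, which is (2).
\end{proof}

\begin{remark}\label{compare}
We check that our setting contains that of \cite{Sak}.
Let $L_\infty$ be the extension of the Hilbert class field of $K$ generated by all $p$-power roots of all units of $K$.
Let $\Omega$ be the extension of $L_\infty$ cut out by $T$. The assumptions in \cite[Hypothesis 3.12]{Sak} are:
\begin{itemize}
\item[(H.1)] condition \eqref{H} holds and $\Tb$ is irreducible;
\item[(H.2)] some $\tau\in G_{L_\infty}$ satisfies $T/(\tau-1)T\simeq R$;
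\item[(H.3)] $H^1(\Omega/K,\Tb)=H^1(\Omega/K,\Tb^*(1))=0$.
\end{itemize}
There one works with a finite Galois extension $L_n\subseteq\Omega$ of $K$ which contains $\mu_{\#R_n}$ and trivializes $T_n$.
Let $\cP_n$ be the set of primes outside $\Sigma(\cF_n)$ which are unramified in $L_n$,
with Frobenius conjugate to $\tau$ in $\Gal(L_n/K)$.
The set $\cQ_n$ is required to be an infinite subset of $\cP_n$ providing a core vertex.
Every prime of $\cP_n$ is admissible, by (H.2) and because $\tau$ fixes $\mu_{\#R_n}$.
Hence Theorems \ref{main1} and \ref{main2} contain \cite[Theorems 5.4 and 5.6]{Sak}.
\end{remark}

\begin{remark}
Irreducibility and (H.3) are useful only for producing examples of $\cQ_n$:
they ensure that every cofinite subset of $\cP_n$ provides a core vertex.
For completeness we recall the standard argument (cf.\ \cite[Section 3.6]{MR1}).
Put $V=\Tb^*(1)$, and let $c$ be a cocycle representing a nonzero class of $H^1(K,V)$.
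By (H.3), the subgroup $c(G_{L_n})$ of $V$ is nonzero. It is $G_K$-stable, so it spans $V$ over $\Bbbk$.
Since $(\tau-1)V\neq V$, some $\sigma\in G_{L_n}$ satisfies $c(\sigma\tau)=c(\sigma)+c(\tau)\notin(\tau-1)V$.
By the Chebotarev density theorem, $\loc_\fq(c)\neq0$ for infinitely many $\fq\in\cP_n$.
Relaxing $\cF_n$ at such a prime excludes $c$ from the residual dual Selmer group.
After finitely many steps that group vanishes,
and Corollary \ref{control} (1) shows that we have reached a core vertex.
\end{remark}

\end{document}
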